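\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\toto}{\longrightarrow}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\coh}{\mathrm H^\bullet}
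\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\corep}{comod}
\DeclareMathOperator{\vect}{Vec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}

\begin{document}
\title[Crossed actions and extensions]{Crossed actions of matched pairs and the
classification of extensions of tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the exact factorizations of arbitrary tensor categories over an
algebraically closed field. Each of them is a bicrossed product, built from two
crossed actions of a matched pair of formal groups with mutually inverse scalar
anomalies. As a consequence, Natale's construction of exact sequences
$\Rep G\to\C^{(G,\Gamma)}\to\C$ extends to any finite dimensional Hopf algebra
in place of $kG$, and it then produces every perfect exact sequence of tensor
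categories. We deduce that, in characteristic zero, an extension of finite
tensor categories has finitely generated cohomology if and only if its kernel
and its quotient do. We also show that the anomaly cannot always be removed,
even for fusion categories.
\end{abstract}

\maketitle

\section{Introduction}

Extensions are a basic means of building tensor categories out of smaller ones.
They come in two forms, related by Morita duality: the exact sequences
$\K\to\E\to\C$ of \cite{BN}, which cover extensions of Hopf algebras, and the
exact factorizations $\B=\A\bullet\C$ of \cite{G}, \cite{BG}. The purpose of this
paper is to describe both in terms of matched pairs of groups, with no
commutativity, semisimplicity or characteristic assumption.

\medbreak In \cite[Theorems 5.1 and 6.1]{N1}, Natale attached to a crossed action
of a matched pair of finite groups $(G,\Gamma)$ on a tensor category $\C$ a
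perfect exact sequence
\begin{equation}\label{natale}
\Rep G\toto\C^{(G,\Gamma)}\toto\C.
\end{equation}
She later proved that, among exact sequences of finite tensor categories in
characteristic zero, these are the ones with commutative induced Hopf algebra
\cite[Theorem 1.1]{N2}.

M\"uller, Pe\~na Pollastri and Plavnik combined two crossed actions into a
bicrossed product of fusion categories. They showed that it accounts for the
fusion rules of every exact factorization of fusion categories \cite{MPP1}, and
for the factorization itself when one factor is $\vect_G$ \cite{MPP2}. They asked
whether every exact factorization is a bicrossed product and, if not, how much
the associativity can differ \cite[Question 3]{MPP1}. Etingof, Nikshych and Ostrik
\cite{ENO2} proved that an exact factorization into fusion categories without
nontrivial gradings is a Deligne product. This reduces the general fusion case to
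the computation of a tower of graded extensions. Their work concerns semisimple
categories.

\medbreak Our input, which we call a \emph{crossed system}, consists of a matched
pair $(G,\Gamma)$, a $G$-graded tensor category $\A$, a $\Gamma$-graded tensor
category $\C$, and two crossed actions
$$\lambda^s:\A_g\to\A_{s\rhd g},\qquad \rho^g:\C_s\to\C_{s\lhd g}.$$
It departs from \cite{N1} and \cite{MPP1} in two respects. First, $G$ and $\Gamma$
are formal groups, that is, cocommutative Hopf algebras. Second, three of the
axioms of a crossed action need only hold up to scalars, the \emph{anomaly},
provided that the scalars of $\lambda$ are inverse to those of $\rho$. See
Definition \ref{system}. A crossed system gives rise to an exact factorization
$\A\bowtie\C$ (Theorem \ref{product}).

\medbreak Our main result, Theorem \ref{main}, says that \emph{for any two tensor
categories $\A$ and $\C$, the exact factorizations $\A\bullet\C$ correspond
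bijectively to the crossed systems over their universal gradings}. The categories
need not be finite or semisimple, and the characteristic is arbitrary. In
particular the adjoint subcategory of $\A\bullet\C$ is always the ordinary Deligne
product $\A_{\ad}\bt\C_{\ad}$ (Corollary \ref{adjoint}). Thus the tower of
\cite{ENO2} can be stopped after one step.

\medbreak When $\A$ is the category of comodules over a finite dimensional Hopf
algebra $H$, a crossed system yields a perfect exact sequence
$$\Rep H\toto\C^{(H,\Gamma)}\toto\C,$$
of which \eqref{natale} is a special case with $H=kG$. Moreover, \emph{every
perfect exact sequence of tensor categories has this form}, and in particular so
does every exact sequence of finite tensor categories. See Theorem
\ref{sequences}.

\medbreak Two applications are given in characteristic zero. We prove that the
middle term of an exact sequence of finite tensor categories satisfies the finite
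generation conjecture of \cite{EO} if and only if both outer terms do (Theorem
\ref{fgc}). For Hopf algebras this answers, in characteristic zero, a question of
Andruskiewitsch and Natale \cite[Question 1.1]{AN}; the case of a semisimple Hopf
subalgebra is \cite[Lemma 3.2.5]{AAPW}. We also record that weakly
group-theoretical fusion categories are closed under extensions, as asked in
\cite[Question 4.9]{G} and \cite{N2}. For this last fact the tower of \cite{ENO2}
would suffice as well.

\medbreak Neither the formal groups nor the anomaly can be avoided. We exhibit an
exact factorization of a pointed fusion category of dimension $72$ which admits
no description with trivial anomaly. Together with Theorem \ref{main}, this
answers both parts of \cite[Question 3]{MPP1}.

\medbreak The proof rests on the observation that the canonical coends of $\A$
and $\C$ become central in $\A\bullet\C$ and centralize each other. Coends and
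their half-braidings are classical tools \cite{L}, \cite{BV}. The product
$\A\bowtie\C$ is an instance of composition along a distributive law \cite{Ma}.
The passage between extensions and factorizations comes from \cite{S},
\cite{MN}, \cite{G}, \cite{BG}; we only adapt it to categories that are not
finite.

The base field $k$ is algebraically closed throughout. We do not treat exact
sequences that fail to be perfect, such as those with infinite kernel, nor finite
generation of cohomology in positive characteristic.

\medbreak Section \ref{prels} fixes the language and proves two lemmas of linear
algebra. Section \ref{gradings} is devoted to the universal grading. Crossed
systems and their bicrossed products are defined in Section \ref{systems}, and
exact factorizations are classified in Section \ref{class}. Exact sequences are
treated in Section \ref{extensions}, and their properties in Section
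\ref{properties}. Section \ref{examples} contains the examples.

\section{Preliminaries}\label{prels}

\subsection{Exact factorizations and exact sequences}\label{exact}
We follow the terminology of \cite{EGNO} and suppress associativity constraints.
The evaluation maps are $X^*\ot X\to\uno$ and $X\ot{}^*X\to\uno$. Tensor
subcategories are full and closed under subquotients, direct sums, tensor
products and duals.

An \emph{exact factorization} $\B=\A\bullet\C$ is a tensor category $\B$ with
tensor subcategories $\A$ and $\C$ such that
$$\mu:\A\bt\C\to\B,\qquad A\bt C\mapsto A\ot C,$$
is an equivalence of abelian categories. Taking duals, so is
$\mu':A\bt C\mapsto C\ot A$. An \emph{equivalence} of exact factorizations is a
tensor equivalence compatible with the embeddings of $\A$ and $\C$ up to monoidal
isomorphism.

\begin{remark}\label{rigid}
If the tensor product of $\B$ is biexact, the rigidity of $\B$ follows from that
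of $\A$ and $\C$. Indeed, every object is the kernel of a morphism $f$ between
objects of the form $A\ot C$, and the cokernels of the two transposes of $f$ are
its duals.
\end{remark}

An \emph{exact sequence} $\K\to\E\overset F\to\C$ consists of a dominant normal
tensor functor $F$ and the embedding of the subcategory $\K$ of objects with
trivial image \cite{BN}. If $F$ has a right adjoint $I$, normality means that
$I(\uno)\in\K$ \cite[Proposition 3.5]{BN}. The sequence is \emph{perfect} if $I$
exists and is exact, as is always the case for finite tensor categories. Then $\K$
is finite and $R=I(\uno)\in\K$ is a commutative algebra in the center of $\E$.
Moreover $\K_R\cong\vect$, and $F$ is identified with the free module functor
$\E\to\E_R$. See \cite[Section 6]{BN} and \cite[Subsections 2.2 and 3.2]{N2}.

\subsection{Functors and bicomodules}
Until the end of Section \ref{class} we use the same letter for a locally finite
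abelian category and for its ind-completion. Objects of finite length are called
\emph{finite}. A \emph{functor} is a $k$-linear left exact functor commuting with
direct sums.

We recall the following facts from \cite{T}. Such a category is the category of
right comodules over a coalgebra $E$, which may be chosen pointed. Every functor
has the form $F=-\ct_EV_F$, and $F\mapsto V_F=F(E)$ identifies functors and
natural transformations with bicomodules and their morphisms. Thus functors form
an abelian category, in which kernels are computed objectwise. The functor $F$ is
exact if and only if $V_F$ is an injective left comodule. A subfunctor of the
identity is given by a subcoalgebra. It takes an object to its largest subobject
in a \emph{closed} subcategory, that is, one stable under subquotients and direct
sums.

The Deligne product corresponds to the tensor product of coalgebras. For a tensor
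category $\A$, the functor $\ot:\A\bt\A\to\A$ is exact and faithful
\cite[Proposition 1.11.2]{EGNO}.

\subsection{Formal groups and matched pairs}
A \emph{formal scheme} $T$ is a cocommutative coalgebra, denoted $kT$, and
$\Oo(T)=(kT)^*$ is its algebra of \emph{functions}. Products are tensor products
of coalgebras. Every $T$ is a disjoint union of connected formal schemes. If $T$
is connected, then $kT$ has a single group-like element $o$, every nonzero
$kT$-comodule $V$ has a nonzero space $V_o$ of coinvariants, and the injective
comodules are the direct sums of copies of $kT$.

A \emph{category over $T$} is a category $\M$ with a natural $kT$-coaction on its
objects, that is, a cocentral coalgebra map $E\to kT$. A \emph{functor over $T$} is
one that preserves these coactions; the algebra $\Oo(T)$ acts on it. The pullback
$\M_t$ along $t:T'\to T$ has coalgebra $E\ct_{kT}kT'$. Its objects are those of
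$\M$ endowed with a lift of the coaction to $kT'$. The product $\M\bt_T\M'$ has
coalgebra $E\ct_{kT}E'$. The same formulas, applied to bicomodules, define both
operations on functors and natural transformations, compatibly with composition.

We call $\M$ (respectively $F$) \emph{flat} if $E$ (respectively $V_F$) is an
injective $kT$-comodule that is nonzero over each component of $T$. Flatness is
preserved by pullback and by $\bt_T$. An exact faithful functor with flat source
is flat.

\medbreak A \emph{formal group} $G$ is a cocommutative Hopf algebra $kG$. Its
\emph{points} $g:T\to G$ form a group for each $T$. If $kG$ is finite dimensional,
$G$ is a finite group scheme, hence an ordinary finite group in characteristic
zero. A \emph{matched pair} $(G,\Gamma)$ is given by a formal group
$G\bowtie\Gamma$ containing $G$ and $\Gamma$, such that multiplication
$G\times\Gamma\to G\bowtie\Gamma$ is an isomorphism of formal schemes. The mutual
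actions are defined on points by
$$sg=(s\rhd g)(s\lhd g),\qquad s\in\Gamma,\ g\in G.$$

A \emph{$G$-grading} of a tensor category $\A$ makes it a category over $G$, in
such a way that the coaction on $\uno$ is trivial and the coaction on $X\ot Y$ is
the product of those on $X$ and $Y$. For points $g,h:T\to G$, the tensor product
induces an exact faithful functor $\A_g\bt_T\A_h\to\A_{gh}$. The objects with
trivial coaction form a tensor subcategory $\A_e$.

\medbreak\noindent\emph{Convention.} A functor, morphism or identity involving $p$
variables in $\Gamma$ and $q$ variables in $G$ is understood over
$T=\Gamma^p\times G^q$, the variables being the projections. The products $\ot$
and $\bt$ are taken over $T$, and values at other points are obtained by pullback.
For $T=\Gamma\times G$ we have $\A_g\bt_T\C_s=\A\bt\C$, so a formula in homogeneous
objects defines a functor on all of $\A\bt\C$. For ordinary groups this is the
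usual notation.

\subsection{Lines}
Let $\M,\N$ be categories over $T$. Suppose each has an exact endofunctor over $T$
that preserves injective objects, denoted $L$ in both cases. An \emph{$L$-functor}
is a functor $F:\M\to\N$ over $T$ with an isomorphism $FL\cong LF$. Since $FL$ and
$LF$ are exact in $F$, the $L$-functors form an abelian category $\Fun_L(\M,\N)$,
with the kernels, cokernels and sums of bicomodules.

An object is \emph{absolutely simple} if it is simple and its endomorphism algebra
is $k$. For connected $T$, an $L$-functor $F$ is a \emph{line} if $\Oo(T)$ acts
faithfully on $F$ and $F_o$ is absolutely simple. In general we impose this over
each component.

\begin{lemma}\label{line}
Let $T$ be connected and let $F$ be a line. Then $N\mapsto N\ct_{kT}F$ is an exact
fully faithful functor from $kT$-comodules to $\Fun_L(\M,\N)$. In particular $F$
is flat. A morphism of lines $F\to F'$ that is nonzero on $F_o$ is an isomorphism.
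\end{lemma}

\begin{proof}
Write $NF=N\ct_{kT}F$ and let $\ell$ denote length. Every nonzero subobject of $F$
contains $F_o$, so $\dim\Hom(X,F)\le\ell(X)$ for $X$ of finite length. By left
exactness, $\ell(NF)\le\dim N$. Since $\Oo(T)$ acts faithfully, $kT$ is the union
of the coefficient coalgebras $D$ of the finite dimensional subcomodules of $V_F$.
For such $D$, the algebra $D^*$ acts faithfully on $DF\subseteq F$, whence
$$\dim D\le\dim\Hom(DF,F)\le\ell(DF)\le\dim D.$$
A finite dimensional comodule $N$ embeds in some $D^n$, and the inequality
$n\dim D\le\ell(NF)+\ell((D^n/N)F)$ forces $\ell(NF)=\dim N$. Hence our functor is
exact and faithful.

The injection $\Hom(N,kT)\to\Hom(NF,F)$ is bijective, because its source has
dimension $\dim N$. Full faithfulness follows by taking injective copresentations
in the second variable and direct limits in the first. Finally, a morphism as in
the statement is injective. By equality of lengths it maps $DF$ onto $DF'$ for
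every finite dimensional subcoalgebra $D$.
\end{proof}

\begin{lemma}\label{cancel}
Let $F$ and $F'$ be flat functors over $T$.
\begin{enumerate}
\item[(i)] If $\phi$ and $\phi'$ are automorphisms of $F$ and $F'$ with
$\phi\bt_T\phi'=\id$, then $\phi=u$ and $\phi'=u^{-1}$ for some
$u\in\Oo(T)^\times$.
\item[(ii)] Suppose $F$ and $F'$ have the same source and target, and let
$\rho,\rho'$ be lines in $\Fun_L(\M,\N)$. Then every isomorphism of $L$-functors
$\phi:F\bt_T\rho\to F'\bt_T\rho'$ is a product $\phi_1\bt_T\phi_2$ of
isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is connected, and write $V_F$ and $V_{F'}$ as nonzero sums
of copies of $kT$. In (i), the matrices over $\Oo(T)$ satisfy
$\phi_{ij}\phi'_{pq}=\delta_{ij}\delta_{pq}$, which gives the claim.

In (ii), $\phi$ is an isomorphism between a sum of copies of $\rho$ and a sum of
copies of $\rho'$. One of its entries $\phi_2$ is nonzero on $\rho_o$, hence
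invertible. By Lemma \ref{line}, $(\id\bt\phi_2^{-1})\phi=\phi_1\bt\id$ for a unique
isomorphism of $kT$-comodules $\phi_1:V_F\to V_{F'}$. It is a map of bicomodules
because $-\ct_{kT}\rho$ is faithful.
\end{proof}

\section{The universal grading of a tensor category}\label{gradings}

Let $\A$ be a tensor category and let $L=L_\A=\int^XX\ot{}^*X$ be the coend over
the finite objects of $\A$. It is a coalgebra with a natural coaction
$\delta_X:X\to L\ot X$, and it has the following universal property. Every natural
transformation $Y\ot X\to W\ot X$ in $X$ is
\begin{equation}\label{univ}
(f\ot\id_X)(\id_Y\ot\delta_X)\quad\text{for a unique }f:Y\ot L\to W.
\end{equation}
Here $Y$ and $W$ may lie in any tensor category containing $\A$. The
\emph{adjoint subcategory} $\A_{\ad}$ is the tensor subcategory generated by the
finite subobjects of $L$.

\begin{lemma}\label{comonad}
The functor $X\bt Y\mapsto(X\ot Y,\delta_X\ot\id_Y)$ is an equivalence from
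$\A\bt\A$ to the category of left $L$-comodules in $\A$. In particular, for finite
$X$ and $Y$, a morphism $X\ot Y\to X\ot Y'$ commutes with $\delta_X$ if and only if
it belongs to $\End(X)\ot\Hom(Y,Y')$.
\end{lemma}

\begin{proof}
This is well known; compare \cite{L}. Let $\M\subseteq\A$ be a closed subcategory
equivalent to the category of modules over a finite dimensional algebra $\Lambda$,
and let $P\in\M$ be the regular module. Then $\M\bt\A$ is the category of
$\Lambda$-modules in $\A$, on which $\ot$ acts as $P\ot_\Lambda-$. The right
adjoint is ${}^*P\ot-$, so the comonad is tensoring by
$P\ot_\Lambda{}^*P=\int^{X\in\M}X\ot{}^*X$. Passing to the union over $\M$, the
comonad of $\ot:\A\bt\A\to\A$ is $L\ot-$. Since $\ot$ is exact and faithful, Beck's
theorem applies.
\end{proof}

The grading in the next theorem is that of \cite{GN} when $\A$ is semisimple. For
comodules over a Hopf algebra it is given by the Hopf cocenter; see \cite{CK} for
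related results in that case. We also write $L$ for the functor $L\ot-$.

\begin{theorem}\label{universal}
There is a grading of $\A$ by a formal group $G=U(\A)$ which induces every other
grading along a unique homomorphism. Moreover:
\begin{enumerate}
\item[(i)] $\Oo(G)$ is the algebra of natural endomorphisms $z$ of $\id_\A$ such
that $z_{L\ot X}=\id_L\ot z_X$ for all $X$.
\item[(ii)] $\A_e=\A_{\ad}$.
\item[(iii)] For all points $g,g':T\to G$, the category $\A_g$ is flat, and every
$L$-functor $\A_g\to\A_{g'}$ which is an equivalence is a line.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E$ be a coalgebra for $\A$. Let $\Oo$ be the set of $z\in\End(\id_\A)$ such
that $z_{X\ot Y}\in\End(X)\ot\End(Y)$ for all finite $X,Y$. It is a closed central
subalgebra of $E^*$, hence the dual of a cocentral quotient coalgebra $Q$ of $E$.
For $z\in\Oo$, the morphism $z_{X\ot Y\ot Z}$ lies in $\End(X\ot Y)\ot\End(Z)$ and
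commutes with $\delta_X$. By Lemma \ref{comonad} it lies in
$\End(X)\ot\End(Y)\ot\End(Z)$. Thus $z\mapsto(z_{X\ot Y})$ maps $\Oo$ into
$(Q\ot Q)^*$, and this makes $Q$ a cocommutative bialgebra. The counit of $\Oo$ is
$z\mapsto z_\uno$.

As $E\to Q$ is onto, every group-like element of $Q$ is the degree of a simple
object $S$, and the degree of $S^*$ is its inverse. Therefore $Q$ is a Hopf algebra
$kG$ \cite[Lemma 5.2.10]{Mo}. The functions on any grading group act by elements of
$\Oo$, which gives the universal property.

\medbreak (i) Regard the coaction on a finite object $X$ as an invertible element
$\nu_X\in\End(X)\ot kG$. Naturality of $\nu$ gives
$\nu_L\nu_X\delta_X=\delta_X\nu_X$, and naturality of $\delta$ gives
$\nu_X\delta_X=\delta_X\nu_X$. Hence $\nu_L\delta_X=\delta_X$, and $L\in\A_e$ by
\eqref{univ}. So the elements of $\Oo$ satisfy the condition in (i), and
$\A_{\ad}\subseteq\A_e$. Conversely, that condition and the naturality of $z$ imply
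that $z_{X\ot Y}$ commutes with $\delta_X$. Then $z\in\Oo$ by Lemma \ref{comonad}.

\medbreak (ii) Put $\D=\A_{\ad}$ and let $\tau X$ be the largest subobject of $X$
in $\D$. By rigidity, $\tau(D\ot X)=D\ot\tau X$ for $D\in\D$.

Let $0\to S\to X\to S'\to0$ be a nonsplit extension of simple objects. Then
$\tau(X\ot X^*)$ is a nonzero $L$-subcomodule of $X\ot X^*$. By Lemma \ref{comonad}
it comes from a subobject of $X\bt X^*$, which must contain the simple socle
$S\bt S'^*$. Thus $S\ot S'^*\in\D$, so $S\in\D$ if and only if $S'\in\D$. It
follows that $\A=\A^0\oplus\A^1$, where the composition factors of objects of
$\A^0$ lie in $\D$ and those of $\A^1$ do not. Tensoring with $\D$ preserves
$\A^0$, and by rigidity it preserves $\A^1$. By (i), the projection onto $\A^1$
belongs to $\Oo$. It vanishes on $\uno$, hence on $\A_e$. Therefore
$\A_e\subseteq\A^0$.

Consider the abelian category of left $\D$-module endofunctors of $\A^0$. Each of
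its objects $F$ contains $F\tau=\tau(-)\ot F(\uno)$. If $F(\uno)=0$, then $F$ kills
all simple objects, and $F=0$ by left exactness.

Embed $F(\uno)$ in an injective object $J$ of $\A^0$. We claim that the map
$F\tau\to-\ot J$ extends to $F$. Let $F'\to-\ot J$ be a maximal extension to a
subobject, and suppose $F'\ne F$. Then $W=(F/F')(\uno)\ne0$. Let $F''\subseteq F$
be the preimage of $\tau(-)\ot W$. Pushing out, we get an exact sequence
$$0\toto-\ot J\toto M\toto\tau(-)\ot W\toto0.$$
Since $-\ot J$ is an exact functor, the sequence of bicomodules splits as one of
left comodules, so it stays exact when evaluated at $\uno$. As $J$ is injective,
there is a section $W\to M(\uno)$. It induces a section
$\tau(-)\ot W\to M\tau\subseteq M$. The resulting retraction $M\to-\ot J$ extends
our map to $F''$, a contradiction. This proves the claim. The extension
$F\to-\ot J$ is injective, since its kernel vanishes at $\uno$.

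Take $F=\id/\tau$. We obtain a $\D$-module transformation $z_X:X\to X\ot J$ on
$\A^0$ with kernel $\tau X$, which we extend by zero to $\A^1$. It commutes with
$\delta_X$, so $z_X\in\End(X)\ot\Hom(\uno,J)$ for finite $X$. Its components in a
basis of $\Hom(\uno,J)$ belong to $\Oo$ by (i), and they vanish on $\uno$. Hence
$z$ vanishes on $\A_e$, that is, $\A_e\subseteq\D$.

\medbreak (iii) For finite $D\subseteq L$, the endofunctor $D\ot-$ of $\A_g$ has an
exact left adjoint. Hence it preserves injective objects, and so does $L$.

Suppose first that $g$ is a $k$-point, so that $\A_g$ is a nonzero subcategory of
$\A$. A nonzero subobject $\theta$ of the $L$-functor $\id_{\A_g}$ is given by a
closed subcategory $\mathcal S\ne0$ such that $\theta(L\ot X)=L\ot\theta X$. For
finite $D\subseteq L$ we get
$$\theta(D\ot X)=(D\ot X)\cap(L\ot\theta X)=D\ot\theta X.$$
So $\mathcal S$ is stable under $D\ot-$. For $N\in\mathcal S$, the coevaluation
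$N\to D\ot D^*\ot N$ lands in $D\ot\theta(D^*\ot N)$, and $D^*\ot N\in\mathcal S$ by
adjunction. The double dual functor preserves $L$, so $\mathcal S$ is stable under
all iterated duals of $D$, and hence under $\A_{\ad}=\A_e$. If $N\in\mathcal S$ is
finite and nonzero, any $X\in\A_g$ is a quotient of $(X\ot N^*)\ot N$. Thus
$\mathcal S=\A_g$ and $\id_{\A_g}$ is simple. An endomorphism of it acts by a scalar
on some simple object, and therefore equals that scalar.

Since $\Oo(G)$ acts faithfully, $\id_\A$ is a line over $G$. By Lemma \ref{line},
$\A$ is flat, and so are its pullbacks. Then $\id_{\A_g}$ is a line for every point
$g$. Composition with an equivalence preserves lines.
\end{proof}

\section{Crossed systems and bicrossed products}\label{systems}

Let $(G,\Gamma)$ be a matched pair of formal groups. Let $\A$ be a $G$-graded
tensor category and $\C$ a $\Gamma$-graded tensor category.

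\begin{definition}\label{system}
A \emph{crossed system} consists of equivalences $\lambda^s:\A_g\to\A_{s\rhd g}$
and $\rho^g:\C_s\to\C_{s\lhd g}$, together with natural isomorphisms
\begin{align*}
\eta&:\lambda^s(A)\ot\lambda^{s\lhd g}(A')\to\lambda^s(A\ot A'),&
\rho_2&:\rho^h\rho^g(C)\to\rho^{gh}(C),\\
\lambda_2&:\lambda^{st}(A)\to\lambda^s\lambda^t(A),&
\gamma&:\rho^g(C\ot C')\to\rho^{t\rhd g}(C)\ot\rho^g(C'),\\
\eta_0&:\uno\to\lambda^s(\uno),&\rho_0&:C\to\rho^e(C),\\
\lambda_0&:\lambda^e(A)\to A,&\gamma_0&:\rho^g(\uno)\to\uno,
\end{align*}
for $A\in\A_g$, $A'\in\A_h$, $C\in\C_s$, $C'\in\C_t$. We impose two conditions.

(a) The maps $\rho_0^{-1}$ and $\gamma_0$ agree on $\rho^e(\uno)$. Under the
identifications $\rho_0$ and $\gamma_0$, the maps $\rho_2$ and $\gamma$ become
identities whenever $g$ or $h$ is $e$, or $C$ or $C'$ is $\uno$. The same holds for
$\lambda_0,\eta_0,\lambda_2,\eta$, with respect to $s,t,A,A'$.

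(b) There are invertible functions $\omega_i$ on $\Gamma^i\times G^{4-i}$,
$i=1,2,3$, called the \emph{anomaly}, such that
\begin{gather}
\begin{aligned}
\rho_2\circ\rho(\rho_2)&=\omega_1\;\rho_2\circ(\rho_2)_{\rho(C)},\\
\eta\circ(\eta\ot\id)&=\omega_1^{-1}\;\eta\circ(\id\ot\eta),
\end{aligned}\label{ax1}\\[4pt]
\begin{aligned}
\gamma\circ\rho_2&=\omega_2\;(\rho_2\ot\rho_2)\circ\gamma\circ\rho(\gamma),\\
\lambda_2\circ\eta&=\omega_2^{-1}\;\lambda(\eta)\circ\eta\circ(\lambda_2\ot\lambda_2),
\end{aligned}\label{ax2}\\[4pt]
\begin{aligned}
(\gamma\ot\id)\circ\gamma&=\omega_3\;(\id\ot\gamma)\circ\gamma,\\
(\lambda_2)_{\lambda(A)}\circ\lambda_2&=\omega_3^{-1}\;\lambda(\lambda_2)\circ\lambda_2.
\end{aligned}\label{ax3}
\end{gather}
With $A''\in\A_l$ and $C''\in\C_u$, the sources of these maps are:
\begin{itemize}
\item $\rho^l\rho^h\rho^g(C)$ and
$\lambda^s(A)\ot\lambda^{s\lhd g}(A')\ot\lambda^{s\lhd gh}(A'')$ in \eqref{ax1};
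\item $\rho^h\rho^g(C\ot C')$ and $\lambda^{st}(A)\ot\lambda^{st\lhd g}(A')$ in
\eqref{ax2};
\item $\rho^g(C\ot C'\ot C'')$ and $\lambda^{stu}(A)$ in \eqref{ax3}.
\end{itemize}
\end{definition}

For finite groups and trivial anomaly, $(\rho,\rho_2,\rho_0,\gamma,\gamma_0)$ is a
crossed action in the sense of \cite[Definition 4.1]{N1}. If moreover $\A$ and $\C$
are faithfully graded fusion categories, a crossed system is a matched pair of
fusion categories in the sense of \cite[Definition 4.1]{MPP1}.

\medbreak Put
$$m=\eta\bt\rho_2,\qquad n=\lambda_2\bt\gamma,\qquad m_0=\eta_0\bt\rho_0,\qquad
n_0=\lambda_0\bt\gamma_0.$$
Two crossed systems over the same matched pair are \emph{isomorphic} if there are
isomorphisms $\lambda\to\lambda'$ and $\rho\to\rho'$ whose product carries
$m,n,m_0,n_0$ to $m',n',m_0',n_0'$.

A \emph{realization} of a crossed system in an exact factorization $\A\bullet\C$ is
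a natural isomorphism $\chi_{C,A}:C\ot A\to\lambda^s(A)\ot\rho^g(C)$ such that,
omitting $\mu$,
\begin{equation}\label{real}
\begin{aligned}
\chi_{C,A\ot A'}&=m\,(\id\ot\chi_{\rho^g(C),A'})(\chi_{C,A}\ot\id),
&\quad\chi_{C,\uno}&=m_0,\\
n\,\chi_{C\ot C',A}&=(\chi_{C,\lambda^t(A)}\ot\id)(\id\ot\chi_{C',A}),
&\chi_{\uno,A}&=n_0^{-1}.
\end{aligned}
\end{equation}

\begin{theorem}\label{product}
A crossed system makes $\A\bt\C$ into a $(G\bowtie\Gamma)$-graded tensor category
$\A\bowtie\C$, with tensor product
$$(A_1\bt C_1)\ot(A_2\bt C_2)=\big(A_1\ot\lambda^{s_1}(A_2)\big)\bt
\big(\rho^{g_2}(C_1)\ot C_2\big),$$
where $A_i\in\A_{g_i}$ and $C_i\in\C_{s_i}$. It is an exact factorization of $\A$
and $\C$. An exact factorization $\B=\A\bullet\C$ is equivalent to $\A\bowtie\C$ if
and only if the crossed system has a realization in $\B$.
\end{theorem}

\begin{proof}
The tensor product is composed of the equivalence $\lambda\bt\rho$ and the tensor
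products of $\A$ and $\C$. So it is exact and preserves finite objects. It is
compatible with the grading by the definition of $\rhd$ and $\lhd$. Writing tensor
products by juxtaposition, define the associativity constraint
\begin{multline*}
A_1\,\lambda^{s_1}(A_2)\,\lambda^{(s_1\lhd g_2)s_2}(A_3)\bt
\rho^{g_3}\big(\rho^{g_2}(C_1)\,C_2\big)\,C_3\\
\toto A_1\,\lambda^{s_1}\big(A_2\,\lambda^{s_2}(A_3)\big)\bt
\rho^{g_2(s_2\rhd g_3)}(C_1)\,\rho^{g_3}(C_2)\,C_3
\end{multline*}
as $n$ followed by $m$.

Each side of the pentagon is the product of an isomorphism in $\A$ and one in $\C$.
Consider the $\C$-factor of the side with three arrows. By naturality it consists
of three maps $\gamma$ followed by three maps $\rho_2$. Rewrite it as follows.
\begin{itemize}
\item Apply \eqref{ax1} to the two maps $\rho_2$ acting on $C_1$, at the point
$\big(s_1;\,g_2,\ s_2\rhd g_3,\ ((s_2\lhd g_3)s_3)\rhd g_4\big)$.
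\item Apply \eqref{ax3} to the last two maps $\gamma$, at
$\big(s_1\lhd(g_2(s_2\rhd g_3)),\ s_2\lhd g_3,\ s_3;\,g_4\big)$.
\item By naturality, the right hand side of \eqref{ax2} now occurs, at
$(s_1\lhd g_2,\ s_2;\,g_3,\ s_3\rhd g_4)$. Replace it by the left hand side.
\end{itemize}
The result is the $\C$-factor of the other side of the pentagon, multiplied by
$\omega_1\omega_2^{-1}\omega_3^{-1}$. The same three steps, at the same points,
apply to the $\A$-factor and produce the inverse function. Hence the pentagon
commutes.

By condition (a), $\uno\bt\uno$ is a unit object, the embeddings
$A\mapsto A\bt\uno$ and $C\mapsto\uno\bt C$ are monoidal, and $A\ot C=A\bt C$.
Rigidity follows from Remark \ref{rigid}.

In $\A\bowtie\C$ the associativity constraints of $(C,A,A')$ and $(C,C',A)$ are $m$
and $n$, while those of the other triples of objects of $\A$ or $\C$ are
identities. So the identity is a realization, and it can be transported along any
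equivalence. Conversely, let $\chi$ be a realization in $\B$. Then
$\id\ot\chi\ot\id$ is a monoidal structure on $\mu:\A\bowtie\C\to\B$. Indeed, by
\eqref{real}, both sides of the hexagon consist of the three maps $\chi$ that sort
$A_1C_1A_2C_2A_3C_3$, followed by $m$. The two unit equations in \eqref{real} say
that $\mu$ restricts to the given embeddings.
\end{proof}

\section{The classification of exact factorizations}\label{class}

\begin{theorem}\label{main}
Let $\A$ and $\C$ be tensor categories, graded by $G=U(\A)$ and $\Gamma=U(\C)$. The
bicrossed product induces a bijection between
\begin{enumerate}
\item[(i)] structures of matched pair on $(G,\Gamma)$ together with an isomorphism
class of crossed systems, and
\item[(ii)] equivalence classes of exact factorizations $\A\bullet\C$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{proof}. Fix an exact factorization
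$\B=\A\bullet\C$, and put $L=L_\A$ and $K=L_\C$.

\subsection{The two coends}

\begin{lemma}\label{central}
There are half-braidings $\sigma_Y:Y\ot L\to L\ot Y$ and
$\sigma'_Y:Y\ot K\to K\ot Y$, $Y\in\B$, such that $\sigma'_L\sigma_K=\id$. Moreover
$L_\B\cong K\ot L$.
\end{lemma}

\begin{proof}
Since $\mu$ and $\mu'$ are equivalences, the formulas
$$\alpha_{A\ot C}=\delta_A\ot\id_C,\qquad\beta_{C\ot A}=\delta_C\ot\id_A$$
define natural transformations $\alpha_B:B\to L\ot B$ and $\beta_B:B\to K\ot B$ on
$\B$. They satisfy $\alpha_{B\ot C}=\alpha_B\ot\id_C$ and
$\beta_{B\ot A}=\beta_B\ot\id_A$. By \eqref{univ} there are unique morphisms
$\sigma_Y,\sigma'_Y$ such that
\begin{equation}\label{sigma}
\alpha_{Y\ot B}=(\sigma_Y\ot\id)(\id\ot\alpha_B),\qquad
\beta_{Y\ot B}=(\sigma'_Y\ot\id)(\id\ot\beta_B),
\end{equation}
for $B\in\A$ and $B\in\C$, respectively. The preceding identities extend
\eqref{sigma} to all $B\in\B$. By uniqueness, $\sigma$ is natural,
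$\sigma_\uno=\id$, and $\sigma_{Y\ot Z}=(\sigma_Y\ot\id)(\id\ot\sigma_Z)$. Then
$\sigma$ is invertible because $\B$ is rigid. The same holds for $\sigma'$.

Put $\xi_B=(\id_K\ot\alpha_B)\beta_B$ and $\xi'_B=(\id_L\ot\beta_B)\alpha_B$.
Naturality of $\alpha$ gives
$\xi'_B=\alpha_{K\ot B}\,\beta_B=(\sigma_K\ot\id)\xi_B$. Symmetrically,
$\xi_B=(\sigma'_L\ot\id)\xi'_B$. Both remaining assertions therefore follow if
$\xi'$, and hence $\xi$, is universal among natural transformations $B\to W\ot B$.
We have
$$\xi'_{C\ot A}=(\id_L\ot\delta_C\ot\id_A)(\sigma_C\ot\id_A)(\id_C\ot\delta_A).$$
By \eqref{univ} for $\A$, natural transformations $C\ot A\to W\ot C\ot A$
correspond to natural transformations $C\ot L\to W\ot C$. Through $\sigma_C$ and
\eqref{univ} for $\C$, these correspond to morphisms $L\ot K\to W$. This is the
required universality.
\end{proof}

The functors $L\ot-$ and $K\ot-$ act on $\B$, and also on $\A\bt\C$ through the
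respective factor. Moving $L$ or $K$ to the far left by its half-braiding makes
$\mu$ and $\mu'$ commute with both of them. Hence the autoequivalence
$$\Psi=\mu^{-1}\mu'$$
of $\A\bt\C$ acquires an $L$-structure and a $K$-structure. These \emph{commute},
in the sense that the first is a morphism for the second. Indeed, the two orders of
moving $L$ and $K$ differ by $\sigma'_L$ for $\mu$ and by $\sigma_K^{-1}$ for
$\mu'$, and these maps are equal by Lemma \ref{central}.

\begin{proposition}\label{groups}
The homomorphisms from $G$ and $\Gamma$ to $U(\B)$ define a matched pair with
$U(\B)=G\bowtie\Gamma$.
\end{proposition}

\begin{proof}
Through the counits, $L$ and $K$ are quotients of $L_\B\cong K\ot L$. By Theorem
\ref{universal} (i), $\Oo(U(\B))$ consists of the endomorphisms of $\id_\B$ that
commute with both $L$ and $K$. Under $\mu$ these correspond to the endomorphisms of
$\id_{\A\bt\C}$ with the same property, which form $\Oo(G\times\Gamma)$. This
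isomorphism is dual to the multiplication $G\times\Gamma\to U(\B)$.
\end{proof}

For fusion categories this is \cite[Proposition 3.25]{MPP1}. It shows that $\Psi$
is an equivalence over $T=\Gamma\times G$,
$$\Psi:\A_g\bt_T\C_s\toto\A_{s\rhd g}\bt_T\C_{s\lhd g}.$$

\subsection{Separation of variables}

\begin{proposition}\label{split}
There are an $L$-functor $\lambda:\A_g\to\A_{s\rhd g}$ and a $K$-functor
$\rho:\C_s\to\C_{s\lhd g}$, both equivalences, such that
$\Psi\cong\lambda\bt_T\rho$ compatibly with both structures.
\end{proposition}

\begin{proof}
We replace $T$ by one of its connected components. Put
$\F_1=\Fun_L(\A_g,\A_{s\rhd g})$ and $\F_2=\Fun_K(\C_s,\C_{s\lhd g})$. Let $E_1$,
$E_2$ and $E_1'$ be the coalgebras of $\A_g$, $\C_s$ and $\A_{s\rhd g}$. The space
$V=V_\Psi$ carries commuting structures of an object of $\F_1$ and of an object of
$\F_2$.

By Theorem \ref{universal} (iii), $E_1$ and $E_2$ are lines. So $\Oo(T)$ acts
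faithfully on $E_1\ct_{kT}E_2$, and its space of coinvariants $(E_1)_o\ot(E_2)_o$
is absolutely simple for the two structures together. Composing with the
equivalence $\Psi$, we obtain:
\begin{itemize}
\item[$(*)$] $\Oo(T)$ acts faithfully on $V$, and $V_o$ is absolutely simple for
the two structures together.
\end{itemize}

\emph{Step 1. In $\F_2$, $V$ is a union of subobjects of finite length with
absolutely simple composition factors.} Indeed, $V$ is the union of the objects
$A\ct_{E_1}V$, for finite $A\subseteq E_1$. By left exactness it suffices to treat
$A\ct_{E_1}V$ for $A$ simple. The $K$-functor $A\bt_T-:\C_s\to\A_g\bt_T\C_s$ has
bicomodule $A\ot(E_2)_o$, so it is absolutely simple. Hence so is $\Psi(A\bt_T-)$.
This means that $A\ct_{E_1}V$ is an absolutely simple $E_1'$-comodule in $\F_2$. It
therefore equals an isotypic component of its $E_1'$-socle. So it has the form
$A'\ot Y$, with $A'$ a simple comodule and $Y\in\F_2$ absolutely simple. As $A'$ is
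finite dimensional, the assertion follows.

\emph{Step 2. Construction of $\lambda$.} The objects of $\F_2$ of finite length
whose composition factors occur in $V$ form a locally finite abelian category.
Their directed unions thus form a category $\mathcal G$ equivalent to the category
of comodules over a pointed coalgebra $P$. Let $\lambda$ be the $P$-comodule
corresponding to $V$. The $\F_1$-structure of $V$ is given by morphisms of
$\mathcal G$ between objects built from $V$ by direct sums and kernels. Hence it
transports to an $\F_1$-structure on $\lambda$ that commutes with the $P$-coaction.

By $(*)$, $\lambda_o$ is an absolutely simple $P$-comodule in $\F_1$. For some
group-like element of $P$, the subspace on which $P$ coacts by that element is a
nonzero subobject, and so it is all of $\lambda_o$. Then $\lambda_o$ is absolutely
simple in $\F_1$. Since $\Oo(T)$ acts faithfully on $\lambda$, it is a line.

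\emph{Step 3. Construction of $\rho$.} By Lemma \ref{line}, the coaction
$\lambda\to\lambda\ot P$ is induced by a $kT$-colinear coaction $kT\to kT\ot P$.
Let $\rho\in\mathcal G$ correspond to this $P$-comodule $kT$. The identity
$\lambda=\lambda\ct_{kT}kT$ transports to $V\cong\lambda\ct_{kT}\rho$. Here $\rho$
carries the coaction transported from $kT$. This agrees with its coaction as an
object of $\F_2$, because the two agree after applying the faithful functor
$\lambda\ct_{kT}-$. Thus $\Psi\cong\lambda\bt_T\rho$.

\emph{Step 4. Invertibility.} The same argument gives
$\Psi^{-1}\cong\lambda'\bt_T\rho'$. Then
$\lambda'\lambda\bt_T\rho'\rho\cong\id\bt_T\id$. Property $(*)$ for the identity
functor shows that $\lambda'\lambda$ and $\rho'\rho$ are lines. By Lemma
\ref{cancel} (ii) they are isomorphic to identity functors. The same holds for
$\lambda\lambda'$ and $\rho\rho'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
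By Theorem \ref{product}, it suffices to show that $\B$ realizes a crossed system,
and only one up to isomorphism.

\medbreak\emph{Existence.} Proposition \ref{split} gives a natural isomorphism
$\chi_{C,A}:C\ot A\to\lambda^s(A)\ot\rho^g(C)$, compatible with moving $L$ and $K$
to the left. Since $\mu$ is an equivalence, the equations \eqref{real} define
isomorphisms $m,n,m_0,n_0$.

The half-braidings are multiplicative, so the maps $\id\ot\chi\ot\id$ are also
compatible with moving $L$ and $K$. Hence $m$ and $m_0$ are isomorphisms of
$K$-functors in the variable $C$, and $n$ and $n_0$ are isomorphisms of
$L$-functors in the variable $A$. The functors in that variable are equivalences,
hence lines. The functors in the other variables are exact and faithful with flat
source, hence flat. By Lemma \ref{cancel} (ii) we can write
$$m=\eta\bt\rho_2,\quad n=\lambda_2\bt\gamma,\quad m_0=\eta_0\bt\rho_0,\quad
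n_0=\lambda_0\bt\gamma_0.$$

The identities of Definition \ref{system} come in pairs. The product of the two
members of a pair, with no anomaly, is an identity in $m,n,m_0,n_0$, and it follows
from \eqref{real} and the naturality of $\chi$:
\begin{itemize}
\item In \eqref{ax1}, both sides carry the composite of three maps $\chi$ to
$\chi_{C,A\ot A'\ot A''}$.
\item In \eqref{ax3}, both sides carry $\chi_{C\ot C'\ot C'',A}$ to the composite
of three maps $\chi$.
\item In \eqref{ax2}, both sides carry the map moving $C\ot C'$ past $A$ and then
past $A'$ to the map moving $C'$ and then $C$ past $A\ot A'$.
\item The identities in (a) result from putting $\uno$ for one of the objects in
\eqref{real}.
\end{itemize}
By Lemma \ref{cancel} (i), the two members of each pair hold up to mutually inverse
functions.

It remains to remove these functions from (a). We may multiply one factor of
$m,n,m_0$ or $n_0$ by an invertible function and divide the other by it. First
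rescale $\gamma_0$ by a constant so that it agrees with $\rho_0^{-1}$ on
$\rho^e(\uno)$. Under the identifications $\rho_0$ and $\gamma_0$, the map $\rho_2$
is then given by an invertible function $u$ on each of the subschemes $s=e$ (where
$C=\uno$), $g=e$ and $h=e$ of $\Gamma\times G\times G$. These functions agree on the
intersections. So they are the restrictions of
$$\frac{u(e,g,h)\,u(s,e,h)\,u(s,g,e)\,u(e,e,e)}{u(s,e,e)\,u(e,g,e)\,u(e,e,h)}.$$
Divide $\rho_2$ by this function, and treat $\gamma$ in the same way. Now (a) holds
for $\rho$, and therefore also for $\lambda$. We have obtained a crossed system
realized by $\chi$.

\medbreak\emph{Uniqueness.} Let $\chi$ be a realization in $\B$ of any crossed
system as in (i). Its matched pair grades $\B$. The resulting homomorphism from
$U(\B)$ is the identity on $G$ and on $\Gamma$, so the matched pair is that of
Proposition \ref{groups}.

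We claim that the $K$-structure transported by $\chi$ from $\Psi$ to
$\lambda\bt\rho$ comes from a $K$-structure on $\rho$. Put $g'=s\rhd g$,
$A'=\lambda^s(A)$ and $C'=\rho^g(C)$. The map $(s,g)\mapsto(g',s\lhd g)$ is an
isomorphism and $\rho$ is an equivalence. Hence we may regard
$$\gamma\circ\rho^g(\delta_C):C'\toto\rho^{g'}(K)\ot C'$$
as a natural transformation in $C'\in\C$, depending on the variable $g'\in G$. By
\eqref{univ} it equals $(\kappa\ot\id)\delta_{C'}$ for a morphism
$\kappa:K\to\rho^{g'}(K)$ over $G$. Naturality of $\chi$ with respect to
$\delta_C$, together with \eqref{real} for $K\ot C$, gives
$$(\chi_{K,A'}\ot\id)\,\beta_{A'\ot C'}
=(\id_{A'}\ot\kappa\ot\id)(\id_{A'}\ot\delta_{C'}).$$
By \eqref{sigma} this means that $\chi_{K,A'}\,\sigma'_{A'}=\id_{A'}\ot\kappa$. In
particular $\kappa$ is invertible, $\A$ being flat. Using \eqref{real} again, the
transported $K$-structure is $\id\bt\big((\kappa^{-1}\ot\id)\gamma\big)$. This
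proves the claim.

Now suppose that $\chi$ and $\chi'$ realize two crossed systems. By the claim and
Theorem \ref{universal} (iii), $\rho$ and $\rho'$ are lines, and
$\chi'\chi^{-1}:\lambda\bt\rho\to\lambda'\bt\rho'$ is an isomorphism of
$K$-functors. By Lemma \ref{cancel} (ii) it is a product of two isomorphisms. By
\eqref{real} they form an isomorphism of crossed systems. \qed

\begin{corollary}\label{adjoint}
Every exact factorization $\B=\A\bullet\C$ has universal grading group
$U(\A)\bowtie U(\C)$, and $\B_{\ad}\cong\A_{\ad}\bt\C_{\ad}$ as tensor categories,
compatibly with the embeddings.
\end{corollary}

\begin{proof}
By Proposition \ref{groups} and Theorem \ref{universal} (ii), $\B_{\ad}$ is the
neutral component $\A_e\bt\C_e$ of $\A\bowtie\C$. By condition (a), all the data of
the crossed system are trivial there.
\end{proof}

\section{The category $\C^{(H,\Gamma)}$}\label{extensions}

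From now on all objects are finite. Let $H$ be a finite dimensional Hopf algebra
and let $\A=\corep H$ be the category of right $H$-comodules, so that $H$ is an
algebra in $\A$. Suppose given a crossed system on $\A$ and $\C$, and put
$\B=\A\bowtie\C$. We define
$$\C^{(H,\Gamma)}={}_H\B_H,$$
the monoidal category of $H$-bimodules in $\B$.

By the fundamental theorem on Hopf modules, ${}_H\A\cong\vect$ and
${}_H\A_H\cong\Rep H$; see \cite{S}. Hence $X\mapsto H\ot X$ is an equivalence
$\C\to{}_H\B$. So an object of $\C^{(H,\Gamma)}$ is an object $X\in\C$ with a
morphism $r:X\ot H\to H\ot X$ compatible with the unit and the product of $H$. The
tensor product is
\begin{equation}\label{tensor}
(X,r)\ot(Y,r')=\big(X\ot Y,\ (r\ot\id_Y)(\id_X\ot r')\big).
\end{equation}

For example, let $H=kG$ for a finite group $G$, let $\lambda^s$ permute the simple
objects of $\vect_G$ with identity structure maps, and let $\rho$ be a crossed
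action. Then $r$ is a family of maps $r^g:\rho^g(X)\to X$ forming an equivariant
structure. On $X\ot Y_t$, formula \eqref{tensor} reads
$(r^{t\rhd g}\ot r'^g)\gamma$. This is the category $\C^{(G,\Gamma)}$ of
\cite[Theorem 5.1]{N1}; compare \cite{MPP2}.

\begin{theorem}\label{sequences}
The category $\C^{(H,\Gamma)}$ is a tensor category, and $F(X,r)=X$ gives a perfect
exact sequence
$$\Rep H\toto\C^{(H,\Gamma)}\overset F\toto\C.$$
Conversely, every perfect exact sequence of tensor categories $\K\to\E\to\C$ is
equivalent to one of this form, with $G=U(\corep H)$ and $\Gamma=U(\C)$.
\end{theorem}

\begin{proof}
The functor $F$ is monoidal, exact and faithful. A bimodule $H\ot X$ acts on the
right $\B$-module category ${}_H\B\cong\C$ as $X\ot-$. Both adjoints of this functor
are exact, and they are module functors because $\B$ is rigid. Hence they are given
by bimodules, which are the duals of $H\ot X$. So $\C^{(H,\Gamma)}$ is a tensor
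category.

The kernel of $F$ is ${}_H\A_H$. The left adjoint of $F$ is the exact functor
$X\mapsto H\ot X\ot H$. The unit of the adjunction is injective, so $F$ is dominant.
The left adjoint takes $\uno$ into the kernel. The right adjoint is obtained from it
by taking duals, so it is also exact and takes $\uno$ into the kernel. Thus the
sequence is exact and perfect.

\medbreak For the converse, write $\C=\E_R$ as in Subsection \ref{exact}, and put
$\B={}_R\E_R$ and $\A={}_R\K_R$. Then $\A$ is the finite tensor category dual to
$\K$ with respect to $\K_R\cong\vect$. The half-braiding of $R$ embeds $\C$ in $\B$.
It also identifies left and right $R$-modules, turning $\ot_R$ into the tensor
product of $\C$; so $\ot_R$ is biexact on $\B$. Since $\K_R\cong\vect$, the functor
$\ot_R:\K_R\bt\C\to\E_R$ is an equivalence of left $\K$-module categories. Passing
to left $R$-modules, $\ot_R:\A\bt\C\to\B$ is an equivalence. By Remark \ref{rigid},
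$\B=\A\bullet\C$ is an exact factorization. By Theorem \ref{main} it is a bicrossed
product over the universal gradings.

Let $H={}^*R\ot R$, with the product given by evaluation. The right regular action
of $R$ defines an algebra map $R\to H$, so $H$ is an algebra in $\A$. The functor
${}^*R\ot-$ is exact and faithful, with left adjoint $R\ot-$. By Beck's theorem it
is an equivalence $\E\to{}_H\E$. Therefore
$${}_H\A\cong\K_R\cong\vect,\qquad{}_H\B={}_H\E_R\cong\C,\qquad
{}_H\B_H={}_H\E_H\cong\E.$$
The first equivalence takes $H$ to the simple object. Hence $H\ot_R-$ is a fiber
functor on $\A$, and Tannakian reconstruction identifies $H$ with the regular
comodule algebra of a finite dimensional Hopf algebra such that $\A=\corep H$.
Under the other two equivalences, $X\in\E$ acts on the right $\C$-module category
$\C$ by $X\ot-=(X\ot R)\ot_R-$. So the tensor equivalence
$\C^{(H,\Gamma)}\cong\E$ identifies $F$ with the given tensor functor $\E\to\C$.
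\end{proof}

\section{Properties preserved by extensions}\label{properties}

In this section $k$ has characteristic zero. For a finite tensor category $\E$, put
$\coh(\E)=\Ext^\bullet_\E(\uno,\uno)$; this algebra is graded commutative. We say
that $\E$ has \emph{finitely generated cohomology} if $\coh(\E)$ is a finitely
generated algebra and $\Ext^\bullet_\E(\uno,X)$ is a finitely generated module for
every $X$.

\begin{theorem}\label{fgc}
Let $\Rep H\to\E\to\C$ be an exact sequence of finite tensor categories, written as
in Theorem \ref{sequences}. Let $H_e\subseteq H$ be the Hopf subalgebra with
$\corep H_e=(\corep H)_{\ad}$. Then the finite group $G=U(\corep H)$ acts on the
algebra $\coh(\Rep H_e)\ot\coh(\C)$, and
$$\coh(\E)\cong\big(\coh(\Rep H_e)\ot\coh(\C)\big)^G.$$
Moreover, $\E$ has finitely generated cohomology if and only if both $\Rep H$ and
$\C$ do.
\end{theorem}

\begin{proof}
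The Hopf algebras $kG$ and $k\Gamma$ are finite dimensional, so $G$ and $\Gamma$ are
finite groups. The grading decomposes $H=\bigoplus_gH_g$ into nonzero subcoalgebras
with $H_gH_h\subseteq H_{gh}$. The antipode axiom gives $1\in H_gH_{g^{-1}}$. So $H$
is strongly graded, and $H_g\ot_{H_e}H_h\cong H_{gh}$. It follows that the functors
$-\ot_{H_e}H_g$ define an action of $G$ on the abelian category
$\M={}_H\B_{H_e}$, and that $\E={}_H\B_H$ is its equivariantization. Since $|G|$ is
invertible in $k$,
\begin{equation}\label{ext}
\Ext^\bullet_\E(\uno,X)=\Ext^\bullet_\M(H,X)^G,\qquad X\in\E,
\end{equation}
compatibly with Yoneda products.

The bimodules whose degrees lie in the subgroup $G\subseteq G\bowtie\Gamma$ form a
direct summand of $\M$ containing $H$. As $H$ is strongly graded, $H\ot_{H_e}-$ is
an equivalence onto this summand from
$$\N={}_{H_e}(\B_e)_{H_e}\cong\Rep H_e\bt\C_e;$$
here we use Corollary \ref{adjoint}. It takes $\uno$ to $H$. The K\"unneth formula
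and \eqref{ext} now give the first assertion, because $\C_e$ is a direct summand of
$\C$.

If $\N$ has finitely generated cohomology, then so does $\E$, by \eqref{ext} and
Noether's theorem on invariants of finite groups. Conversely, for $Y\in\M$ we have
$\Ext^\bullet_\M(H,Y)=\Ext^\bullet_\E(\uno,Y\ot_{H_e}H)$. So if $\E$ has finitely
generated cohomology, these spaces are finitely generated over $\coh(\E)$, and $\N$
has finitely generated cohomology too.

By the K\"unneth formula, applied to simple objects, $\N$ has the property if and
only if $\Rep H_e$ and $\C$ do. Finally, the case $\C=\vect$ of what we have proved
shows that $\Rep H_e$ has it if and only if $\Rep H$ does.
\end{proof}

An exact sequence of finite dimensional Hopf algebras induces an exact sequence of
representation categories \cite[Proposition 3.9]{BN}. Hence:

\begin{corollary}
Let $k\to H'\to H\to H''\to k$ be an exact sequence of finite dimensional Hopf
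algebras in characteristic zero. Then $H$ has finitely generated cohomology if and
only if $H'$ and $H''$ do. \qed
\end{corollary}

\begin{corollary}
An exact factorization of fusion categories is weakly group-theoretical if and only
if both factors are. The middle term of an exact sequence of fusion categories is
weakly group-theoretical if and only if both outer terms are.
\end{corollary}

\begin{proof}
The class is closed under fusion subcategories, Deligne products, graded extensions
and Morita equivalence \cite[Proposition 4.1]{ENO1}. So the first statement follows
from Corollary \ref{adjoint}. In Theorem \ref{sequences}, $\E$ is Morita equivalent
to $\A\bowtie\C$ and $\K$ to $\A$, which gives the second.
\end{proof}

\section{Examples}\label{examples}

\subsection{A factorization with nontrivial anomaly}
Let $k=\mathbb C$ and $\Sigma=\mathbb F_3^2\rtimes D$, where $D$ is the group of
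order $8$ of signed permutation matrices. Let $G$ be generated by the vector $(1,1)$
and the interchange of coordinates. Let $\Gamma$ be generated by $(1,0)$ and the
diagonal matrices. These subgroups have orders $6$ and $12$ and trivial
intersection, so $\Sigma=G\bowtie\Gamma$.

The group $\mathrm H^4(\mathbb F_3^2,\mathbb Z)$ is the space of quadratic forms on
$\mathbb F_3^2$. The $3$-primary part of
$\mathrm H^3(\Sigma,k^\times)=\mathrm H^4(\Sigma,\mathbb Z)$ consists of the
$D$-invariant forms. So it is generated by $\Omega=x^2+y^2$, which restricts
nontrivially to both $G$ and $\Gamma$.

\begin{proposition}
The exact factorization
$\vect_\Sigma^\Omega=\vect_G^{\Omega|_G}\bullet\vect_\Gamma^{\Omega|_\Gamma}$ does
not come from a crossed system with trivial anomaly, for any faithful gradings of
the factors. Thus it is not a bicrossed product in the sense of \cite{MPP1}.
\end{proposition}

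\begin{proof}
Such gradings are given by quotients of $G$ and $\Gamma$, and such a crossed system
pulls back to one over $(G,\Gamma)$ with trivial anomaly. Keep $\lambda$, and replace
the second factor by $\vect_\Gamma$, with $\rho^g$ permuting the simple objects and
with identity structure maps. This is again a crossed system. By Theorem
\ref{product} it gives a pointed fusion category $\vect_\Sigma^{\Omega'}$, where
$\Omega'|_G=\Omega|_G$ and $\Omega'|_\Gamma$ is trivial. The $3$-primary part of
$\Omega'$ is $c\,\Omega$ for some $c\in\mathbb F_3$. The first condition gives $c=1$
and the second gives $c=0$, a contradiction.
\end{proof}

\subsection{Double cross products of Hopf algebras}
Let $B$ be a Hopf algebra with Hopf subalgebras $A$ and $C$, all with bijective
antipode, such that multiplication $A\ot C\to B$ is bijective. It is then an
isomorphism of coalgebras, so $\corep B=\corep A\bullet\corep C$. Let $A_e$ and
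$C_e$ be the Hopf subalgebras that correspond to the adjoint subcategories. The
tensor equivalence of Corollary \ref{adjoint} preserves underlying vector spaces.
Hence $A_eC_e$ is a Hopf subalgebra of $B$ and a cocycle deformation of
$A_e\ot C_e$. In particular, if $A$ and $C$ have no nontrivial cocentral Hopf
quotients, then $B$ is a cocycle deformation of $A\ot C$.

\medbreak At the other extreme, let $B$ be the enveloping algebra of the Lie algebra
with basis $x,y$ and bracket $[x,y]=y$. Let $A$ and $C$ be generated by $x$ and by
$y$. In characteristic $p$ we may instead take the restricted enveloping algebra
with $x^{[p]}=x$ and $y^{[p]}=0$, which has dimension $p^2$. Both factors have a
single simple object, so their gradings by ordinary groups are trivial. But
$\corep B$ is not their Deligne product, because its universal grading group is
given by the noncommutative Hopf algebra $B$. Formal groups are therefore needed in
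Theorem \ref{main}, even for finite tensor categories when the characteristic is
positive.

\end{document}
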